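# The multifractal spectrum of semimartingales and of stochastic differential equations with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a lower bound for the multifractal spectrum that holds for every Itô semimartingale, with no regularity assumption on its characteristics. We then show that the spectrum of a jump SDE in $\mathbb R^d$ with Lipschitz coefficients and arbitrary jump measure is governed by the Lévy processes obtained by freezing its coefficients. This holds at all exponents below 1, and at all exponents unless a nonzero drift meets an index at most $2/3$. The threshold $2/3$ cannot be lowered. The same results hold for many Markov processes with merely measurable coefficients. When the index is continuous, this proves the tangent process conjecture of Barral, Fournier, Jaffard and Seuret for these equations.

## 1. Introduction and results

The Hölder exponent $h_f(t)$ of a function $f$ is the supremum of the $h\ge0$ such that $|f(s)-P(s)|=O(|s-t|^h)$ as $s\to t$, for some polynomial $P$. For a process $X$ and an open interval $I$, put

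$$E(h)=\{t>0:h_X(t)=h\},\qquad D_X(I,h)=\dim (E(h)\cap I),\qquad D_X(t,h)=\inf_{I\ni t}D_X(I,h).$$

Here $\dim$ is Hausdorff dimension. We write $|A|$ for Lebesgue measure, and "a.e." and "ess sup" refer to it. Our conventions are $\dim\emptyset=\sup\emptyset=0$ and $1/0=\infty$. An essential supremum over a null set is $0$.

### 1.1 Previous work

Jaffard [J] computed the spectrum of Lévy processes; see also Durand [D] and Balança [B]. Barral, Fournier, Jaffard and Seuret [BFJS] computed it for a particular increasing stable-like Markov process. They conjectured that, under suitable conditions, the local spectrum of a process is the spectrum of its tangent process, with the aim of treating "any reasonable jumping S.D.E." Finding general conditions for this is posed as an open problem in [BDJS].

The most general result I know is due to Yang [Y]. It treats one-dimensional SDEs whose jump coefficient is nondegenerate, asymptotically stable-like, and Lipschitz on a logarithmic scale. According to [Y], Yang's thesis contains multidimensional versions under covering assumptions on the driving Poisson process. Degenerate coefficients and variable jump rates are left open in [Y], which asks in particular about continuous-state branching processes and positive self-similar Markov processes. Two further models were analysed by Xu [X] (the Boltzmann process) and by Lőrinczi and Yang [LY] (ground state transforms).

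The established method compares the jumps with a fixed Poisson point process and applies a ubiquity theorem such as [BS] to it. We work directly with the compensator of the jumps.

### 1.2 Semimartingales

Let $X$ be an $\mathbb R^d$-valued Itô semimartingale. Its characteristics, for the truncation $z1_{|z|\le1}$, have the form $b_t\,dt$, $c_t\,dt$, $\nu_t(dz)\,dt$ with $b,c,\nu$ predictable [JS]. Its instantaneous Blumenthal–Getoor index [AJ] is

$$\beta_t=\inf\Big\{p>0:\int(|z|^p\wedge1)\,\nu_t(dz)<\infty\Big\}.$$

**Theorem 1.** *Let $X$ be any Itô semimartingale, $A$ a predictable set, and $H$ a predictable process with values in $(0,\infty)$. Almost surely, for every $\kappa>0$ and every open interval $I$,*

$$\dim\{t\in I\cap A: h_X(t)=\kappa H_t\}\ \ge\ \operatorname{ess\,sup}\{\kappa H_t\beta_t:\ t\in I\cap A,\ \kappa H_t<h_X(t)\}.$$

For a bounded open interval $I$, let

$$\beta(I)=\inf\Big\{p>0:\int_I\int(|z|^p\wedge1)\,\nu_t(dz)\,dt<\infty\Big\}.$$

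Let $X^{\rm j}$ be the jump part of $X$ on $I$. This is the sum of the jumps, with those of size at most 1 compensated if $\beta(I)\ge1$. Let $h_0(I)$ be the infimum over $I$ of the Hölder exponent of $X-X^{\rm j}$.

**Theorem 2.** *Almost surely, for every bounded open interval $I$ and every $0<h<\min(h_0(I),1/\beta(I))$,*

$$h\operatorname*{ess\,sup}_{t\in I}\beta_t\ \le\ D_X(I,h)\ \le\ h\,\beta(I).$$

The two bounds coincide in the following cases (see Section 3).

* $X=\int\Sigma\,dL$, where $L$ is any Lévy process and $\Sigma$ is any locally bounded predictable matrix. Here $h_0\ge1/2$, and $h_0\ge1$ if $L$ has no Gaussian part.
* $X$ is a symmetric stable-like process with an arbitrary Borel index $\alpha:\mathbb R^d\to[\varepsilon,2-\varepsilon]$. Here $h_0=\infty$.

### 1.3 Markov processes and SDEs

Now suppose that the characteristics are $(b,c,\nu)(X_{t-})$. The coefficients are Borel on an open set $O\subset\mathbb R^d$, and $|b|+\operatorname{tr}c+\int(|z|^2\wedge1)\nu(\cdot,dz)$ is locally bounded. This includes every conservative Feller process whose generator has the test functions in its domain [S]. We consider only times before the supremum of the exit times from compact subsets of $O$.

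Let $\beta(x)$ be the Blumenthal–Getoor index of $\nu(x,\cdot)$. Put $\gamma(x)=2$ if $c(x)\ne0$, and $\gamma(x)=\beta(x)$ otherwise. The *frozen process* at $x$ is the Lévy process with triplet $(b(x),c(x),\nu(x,\cdot))$. Its spectrum is

$$D_x(h)=\begin{cases}h\beta(x)&\text{if } h\gamma(x)<1,\\ 1&\text{if } h\gamma(x)=1,\\ 0&\text{if } h\gamma(x)>1.\end{cases}$$

We take the frozen process as the tangent Lévy process. In the example of [BFJS] it has the same spectrum as the scaling limit. In general the scaling limit is too coarse: Brownian motion plus a stable process is multifractal, but has a Brownian scaling limit.

If $\beta(x)<1$, the *natural drift* is $b_0(x)=b(x)-\int_{|z|\le1}z\,\nu(x,dz)$. We call a state *admissible* in either of the following two situations.

**(Lip) Lipschitz equations.** Suppose that

$$dX_t=a(X_t)\,dt+\sigma(X_t)\,dB_t+\int G(X_{t-},e)\,\widetilde\Pi(dt,de)+\int G'(X_{t-},e)\,\Pi'(dt,de).$$

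Here $\Pi,\Pi'$ are independent Poisson measures with intensities $dt\,\pi(de)$ and $dt\,\pi'(de)$. The measure $\pi$ is $\sigma$-finite, $\pi'$ is finite, and $G'$ is measurable. We assume only Itô's condition: $a$, $\sigma$ and $x\mapsto G(x,\cdot)\in L^2(\pi)$ are locally Lipschitz. Then $x$ is admissible if $\gamma(x)>2/3$ or $b_0(x)=0$.

**(Unif) Locally uniform index.** No continuity of the kernel is assumed. A state $x$ is admissible if the following three conditions hold.

1. Whenever $p<\beta(x)<p'$, there is a neighbourhood $V$ of $x$ with $\sup_{y\in V}\nu(y,|z|>r)=O(r^{-p'})$ as $r\to0$. If $p>0$, also $\inf_{y\in V}\nu(y,|z|>r)\ge r^{-p}$ along a sequence $r\to0$.
2. Near $x$, $\operatorname{tr}c$ either vanishes or is bounded away from $0$.
3. If $\gamma(x)<1$, then $b_0$ is $C^k$ near $x$ for some $k\in\{1,2,\dots,\infty\}$ with $k+1\ge1/\beta(x)$.

Finally, define the *jump exponent*

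$$J(t)=\sup\{h>0:\ |\Delta X_s|\le|s-t|^h\text{ for all $s$ in a neighbourhood of }t\}.$$

**Theorem 3.** *Let $F$ be a Borel set of admissible states, and write $I_F=\{t\in I:X_t\in F\}$. Almost surely the following hold.*

*(a) For every $t>0$ with $X_t\in F$,*
$$h_X(t)=\min\big(J(t),1/\gamma(X_t)\big).$$
*For a.e. such $t$, $h_X(t)=1/\gamma(X_t)$.*

*(b) For every open interval $I$ and every $h\in(0,\infty)$,*
$$\operatorname*{ess\,sup}_{t\in I_F}D_{X_t}(h)\ \le\ \dim(E(h)\cap I_F)\ \le\ \sup_{t\in I_F}D_{X_t}(h).$$

*(c) Suppose that $c=0$ and $\beta>0$ on $F$. For every $I$ with $|I_F|>0$ and every $\kappa\in(0,1]$,*
$$\dim\{t\in I_F:h_X(t)=\kappa/\beta(X_t)\}=\kappa .$$

*For every equation of type (Lip), part (b) holds for all $h<1$ with $F=O$, whether or not the states are admissible.*

Theorem 3 does not require $\beta$ to be continuous, and under (Lip) it need not be. By right-continuity of $X$, the two bounds in (b) agree whenever $F=O$ and $x\mapsto D_x(h)$ is lower semicontinuous.

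**Corollary 4 (the tangent process conjecture).** *Suppose that all states are admissible, that $\beta$ is continuous, and that $c$ vanishes everywhere or nowhere. Almost surely:*

*(i) For all $h>0$ outside a countable random set, and for all $I$, $\ D_X(I,h)=\sup_{t\in I}D_{X_t}(h)$.*

*(ii) For every $t>0$ and every positive $h\notin\{1/\gamma(X_{t-}),1/\gamma(X_t)\}$,*
$$D_X(t,h)=\max\big(D_{X_{t-}}(h),D_{X_t}(h)\big).$$

*(iii) For a.e. $t$, $\ D_X(t,h)=D_{X_t}(h)$ for all $h>0$.*

Condition 1 of (Unif) holds for the following kernels, where $k$ is measurable and bounded between positive constants and $\nu_0$ is any Lévy measure:

* $k(x,z)|z|^{-d-\alpha(x)}dz$, with $\alpha$ continuous;
* $k(x,z)\nu_0(dz)$;
* the image of $\nu_0$ under a Borel matrix function that is locally bounded together with its inverse.

By their Lamperti representations, continuous-state branching processes and positive self-similar Markov processes satisfy all of (Unif) on $O=(0,\infty)$, with constant $\beta$ and $\gamma$. So before hitting $0$ or exploding they have, on every interval, the spectrum of the underlying Lévy process. This answers the question in [Y] up to that time.

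Theorem 3 leaves undetermined the contribution of states visited during a null set of times. Section 6 shows that the frozen spectra cannot determine it. It also shows that $2/3$ cannot be lowered and that the Feller property is not enough.

Throughout, it suffices to treat a bounded time interval, which we take to be $[0,1]$. We set $X_t=X_0$ for $t<0$.

## 2. Proof of Theorem 1

We build a Cantor set in the manner of the mass transference principle [BV] and its localized form [BS]. The difficulty is to obtain an exact exponent when the jumps may depend on one another arbitrarily.

We overcome it by always stepping to the *left* of a jump. The property "the path is typical just before time $T$" is predictable, so jumps with this property are as plentiful as all jumps. The size of the step is chosen by a stopping rule over scales, which absorbs whatever happens after the jump.

### 2.1 Three lemmas

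For an integer $n\ge1$, let

$$W(t,u)=\inf_{\deg P<n}\ \sup_{|s-t|<u}|X_s-P(s)|.$$

One may restrict to rational $s$ and rational coefficients. So $W$ is jointly measurable, and $W(t,u)$ depends only on the path before $t+u$. Moreover

$$W(t,u)\le W(t',u')\ \text{ if }|t-t'|+u\le u',\qquad W(t,u)\ge\tfrac12|\Delta X_t|.$$

The first lemma is the classical Campanato-type characterization of the exponent.

**Lemma 5.** $\min(n,h_X(t))=\min\big(n,\liminf_{u\to0}\log W(t,u)/\log u\big)$.

*Proof.* If $h<\min(n,h_X(t))$, then $W(t,u)=O(u^h)$.

Conversely, suppose $W(t,u)=O(u^h)$ with $h<n$ not an integer. Choose $P_k$ with $|X-P_k|\le C2^{-kh}$ within distance $2^{-k}$ of $t$. The $i$-th Taylor coefficient of $P_{k+1}-P_k$ at $t$ is $O(2^{-k(h-i)})$. So the coefficients of $P_k$ of order $i<h$ converge, with error $O(2^{-k(h-i)})$, and those of order $i>h$ are $O(2^{k(i-h)})$. The polynomial formed by the limiting coefficients shows that $h_X(t)\ge h$. ∎

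**Lemma 6 (predictable Lusin theorem).** *Let $A$ be a predictable set, $H$ a real predictable process, and $\varepsilon>0$. There is a predictable $K\subset A$ with $(\mathbb P\otimes dt)(A\setminus K)<\varepsilon$ such that, for every $\omega$, the section $K(\omega)$ is compact and $H(\omega)$ is continuous on it.*

*Proof.* Call a predictable set $S$ *approximable* if there are predictable sets $K\subset S$ and $K'\subset S^c$, with compact sections, whose union has measure arbitrarily close to 1.

Approximable sets form a $\sigma$-field. For a union $\bigcup S_i$, use $\bigcup_{i\le m}K_i$ and $\bigcap_i K_i'$, with summable errors and $m$ large. This $\sigma$-field contains the generators $S=\Omega'\times(s,1]$, $\Omega'\in\mathcal F_s$: use $\Omega'\times[s+\varepsilon,1]$ and $S^c$. It also contains the generators $\Omega'\times\{0\}$. So every predictable set is approximable.

Apply this, with summable errors, to $A$ and to the sets $\{H<q\}$, $q\in\mathbb Q$. Put $K=K_A\cap\bigcap_q(K_q\cup K_q')$. Each $\{H<q\}$ is relatively open and closed in $K(\omega)$, which gives continuity. ∎

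If a counting process $\mathcal N$ has continuous compensator $\Lambda$, then $1_{\mathcal N_t=0}\,e^{\Lambda_t}$ is a nonnegative local martingale. Hence

$$\mathbb P(\mathcal N_t=0,\ \Lambda_t\ge\lambda)\le e^{-\lambda}.\tag{1}$$

**Lemma 7.** *Let $p>0$ and let $S\subset\{\beta_t>p\}$ be predictable. Almost surely, for a.e. $t\in S$ there are arbitrarily small $r$ and times $T\in S$ with $|T-t|\le r^p$ and $|\Delta X_T|>r$.*

*Proof.* Let $r=2^{-j}$, and cover $[0,1]$ by consecutive cells of length $r^p$. By (1) and Borel–Cantelli, almost surely for large $j$, every cell $D$ with
$$\int_{D\cap S}\nu_s(|z|>r)\,ds\ge j^2$$
contains a time $T\in S$ with $|\Delta X_T|>r$.

Let $A_j=\{t\in S:\nu_t(|z|>r)\ge j^4r^{-p}\}$. Since $\beta_t>p$, each $t\in S$ lies in infinitely many $A_j$. The part of $A_j$ lying in cells with $|D\cap A_j|<|D|/j^2$ has measure at most $2/j^2$, which is summable. So for a.e. $t\in S$ and infinitely many $j$, the cell containing $t$ has $|D\cap A_j|\ge|D|/j^2$. Such a cell satisfies the displayed inequality. ∎

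### 2.2 The construction

Fix positive rationals $p,q$ and $a<a'$, and let $n=\lfloor q\rfloor+1$. Let $K$ be given by Lemma 6 for $H$ and the set $A\cap\{\beta>p,\ a<H<a'\}$. Define

$$\Gamma_k=\{t\in K:\ W(t,u)\le u^q\text{ for all }u\le2^{-k}\},$$

$$S_m=\big\{s\in K:\ \big|\Gamma_k\cap[s-2^{1-k},\,s-2^{-k}]\big|\ge2^{-k-1}\text{ for all }k\ge m\big\}.$$

The sets $\Gamma_k$ increase, and their union $\Gamma$ contains $\{t\in K:h_X(t)>q\}$.

The measure in the definition of $S_m$ is continuous in $s$. It is $\mathcal F_s$-measurable, because it involves $W(t,u)$ only for $t+u\le s$. **Hence $S_m$ is predictable.** By Lebesgue's density theorem, a.e. point of $\Gamma$ lies in some $S_m$.

Fix an outcome for which Lemma 7 holds for every $S_m$. The rest of the argument is deterministic.

**Claim.** *If $\kappa a'<q$ and $|\Gamma\cap I|>0$, then $\dim\{t\in K\cap I:h_X(t)=\kappa H_t\}\ge\kappa ap$.*

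Call a compact interval $B$ of length $2^{-k}$ a *block* if $|\Gamma_k\cap B|\ge|B|/2$. By the density theorem, $I$ contains a block. We grow a tree of blocks from it.

*Children of a block.* Let $B$ be a block of length $\ell=2^{-k}\le1$. Apply Lemma 7 and Vitali's covering theorem to the points of $\Gamma_k$ interior to $B$. We obtain finitely many disjoint intervals

$$U_i=[t_i-4\rho_i,\ t_i+4\rho_i]\subset B,\qquad t_i\in\Gamma_k,\qquad \sum_i\rho_i\ge\ell/32,$$

and times $T_i\in S_{m_i}$ such that

$$\rho_i\le2^{-m_i},\qquad |T_i-t_i|\le\rho_i,\qquad|\Delta X_{T_i}|>\rho_i^{1/p}.$$

The $\rho_i$ may be taken as small as we wish.

Put $h_i=\kappa H_{t_i}\in(\kappa a,q)$. Let $\ell_i$ be the largest number of the form $2^{-k'}\le\rho_i$ such that

$$W(T_i,\ell_i)>\ell_i^{h_i}.\tag{2}$$

It exists because $X$ jumps at $T_i$. The children of $B$ are the intervals

$$B_i=[T_i-2\ell_i,\ T_i-\ell_i].$$

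Each is a block, since $T_i\in S_{m_i}$ and $\ell_i\le 2^{-m_i}$. It lies in $U_i$, at distance at least $\rho_i$ from the complement of $U_i$. Also $\ell_i\le\rho_i\le\ell/8$.

For every $u\in[2\ell_i,\ell/2]$ that is a power of 2,

$$W(T_i,u)\le2^qu^{h_i}.\tag{3}$$

If $u\le\rho_i$, this follows from the maximality of $\ell_i$. If $u>\rho_i$, then $W(T_i,u)\le W(t_i,2u)\le(2u)^q$, because $t_i\in\Gamma_k$.

Taking $u=2\ell_i$ in (3), and using $W(T_i,u)\ge\frac12|\Delta X_{T_i}|$, gives

$$\rho_i\le C\,\ell_i^{\kappa ap},\qquad C=C(p,q).\tag{4}$$

Since $\ell_i\le\rho_i$ can be arbitrarily small, this also shows that $\kappa ap\le1$.

*The exponent on the Cantor set.* Let $t\in B_i$, so that $|t-T_i|\le2\ell_i$. By (2), (3) and monotonicity,

$$W(t,3\ell_i)>\ell_i^{h_i},\qquad W(t,u)\le2^{5q}u^{h_i}\quad\text{for all }u\in[\ell_i/4,\ \ell/4].\tag{5}$$

Let $\mathcal C$ be the set of points lying in a block of every generation, and let $t\in\mathcal C$. Along the branch leading to $t$, the points $t_i\in K$ converge to $t$. So $t\in K$ and $h_i\to\kappa H_t$. The ranges of $u$ in (5) cover all small scales. Therefore $\liminf\log W(t,u)/\log u=\kappa H_t<n$, and Lemma 5 gives $h_X(t)=\kappa H_t$.

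*The dimension of the Cantor set.* Fix $0<\alpha<\kappa ap$. Give the root $B$ mass $|B|^\alpha$, and share the mass of each block among its children in proportion to the $\rho_i$. This defines a measure $\mu$ on $\mathcal C$ with

$$\mu(B_i)\le32\,\mu(B)\rho_i/\ell .$$

By (4), choosing the $\rho_i$ small enough at each step ensures $\mu(B_i)\le\ell_i^\alpha$.

Let $V$ be an interval. If it meets at most one block of each generation, then $\mu(V)=0$. Otherwise let $B$ be the first block of which $V$ meets two children. For each child $B_i$ that $V$ meets, $|V\cap U_i|\ge\rho_i$. Hence

$$\mu(V)\le32\,\ell^{\alpha-1}|V\cap B|\le32\,|V|^\alpha .$$

The mass distribution principle gives $\dim\mathcal C\ge\alpha$. This proves the Claim.

*Conclusion.* Almost surely the Claim holds for all rational $p,q,a,a'$ and for a sequence of Lusin sets $K$ that exhausts the corresponding set up to a Lebesgue null set.

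Let $\alpha>0$ be smaller than the essential supremum in Theorem 1. By countability there are rationals $p,q,a,a'$ with $\kappa ap>\alpha$ and $\kappa a'<q$ such that
$$\{t\in I\cap A:\ \beta_t>p,\ a<H_t<a',\ h_X(t)>q\}$$
has positive measure. One of the sets $K$ meets it in positive measure, and the Claim applies. ∎

## 3. Proof of Theorem 2

We use a standard fact. If $f$ has finite $p$-variation on an interval, where $p>0$, then on that interval

$$\dim\{t:h_f(t)<h\}\le ph\quad\text{for all }h>0.\tag{6}$$

Indeed, $|f(t)-f(s)|^p\le v(t)-v(s)$ for $s<t$ and some bounded nondecreasing $v$. If $h_f(t)<h$, then $v(t+u)-v(t-u)\ge u^{ph}$ for arbitrarily small $u$, and the Vitali covering lemma gives (6). In particular $h_f\ge1/p$ a.e.

Lépingle [L] proved that every semimartingale has locally finite $p$-variation for $p>2$. He proved the same for $1<p<2$ when there is no continuous martingale part and $\sum|\Delta X|^p$ is locally finite. For $p\le1$, a sum of $p$-summable jumps has finite $p$-variation by subadditivity.

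Apply these facts for rational $p$ on rational intervals, stopping when $\iint(|z|^p\wedge1)\nu_t(dz)dt$ exceeds a large constant. It follows that almost surely, for every $I$ and every $p>\beta(I)$, the process $X^{\rm j}$ has finite $p$-variation on compact subintervals of $I$.

For $h<h_0(I)$ and $t\in I$, we have $h_X(t)=h$ if and only if $h_{X^{\rm j}}(t)=h$. So (6) gives the upper bound. It also gives $h_X\ge\min(h_0(I),1/\beta(I))>h$ a.e. on $I$. Theorem 1 with $H=1$ then gives the lower bound. ∎

*The two examples.* In the stable-like case, $\beta(I)=\operatorname{ess\,sup}_I\alpha(X_t)$ directly.

For $X=\int\Sigma\,dL$, let $\nu_0$ be the Lévy measure of $L$. The vectors $\xi$ with $\int(|\xi\cdot z|^p\wedge1)\nu_0(dz)<\infty$ form a linear space. Expanding in a basis shows that this integral is bounded on bounded subsets of that space. If $p>\operatorname{ess\,sup}_I\beta_t$, the rows of $\Sigma_t$ lie in such a subset for a.e. $t\in I$. Hence $\beta(I)\le p$. The same bound with $p=1$ shows that $X-X^{\rm j}$ has bounded drift when $\beta(I)<1$.

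## 4. Freezing the coefficients

For $0<r\le1$, put

$$N(y,r)=\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(y,dz),\qquad Q(y,r)=N(y,r)+\frac{\operatorname{tr}c(y)}{r^2},$$

$$b_r(y)=b(y)-\int_{r<|z|\le1}z\,\nu(y,dz).$$

Both $r^2N$ and $r^2Q$ are nondecreasing in $r$. Controlling such quantities on balls of radius $r$ goes back to Schilling [S]. To allow for drift, we use tubes.

A $C^1$ curve $\varphi$ with $\varphi(0)=x$ satisfies $(T_p)$ if, as $r\to0$,

$$Q(y,r)+\frac{|b_r(y)-\varphi'(s)|}{r}=O(r^{-p})\quad\text{uniformly for }|s|\le r^p,\ |y-\varphi(s)|\le r.$$

By local boundedness, the constant curve satisfies $(T_p)$ for all $p\ge2$. The next proposition contains everything we use about admissibility.

**Proposition 8.** *Let $x$ be admissible, and write $\beta=\beta(x)$.*

*(R1) For every $p>\beta$, $\ N(y,r)=O(r^{-p})$ uniformly for $|y-x|\le r$.*

*(R2) If $c(x)\neq0$, then $\operatorname{tr}c$ is bounded away from $0$ near $x$.*

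*(R3) If $c(x)=0$, there is a curve $\varphi$ with $h_\varphi(0)\ge1/\beta$ that satisfies $(T_p)$ for all $p>\beta$. Moreover there is $\delta\in(0,1)$ such that, for each $p\in(0,\beta)$, there are arbitrarily small $r$ with*

$$\nu(y,|z|>r)\ge r^{-p}\quad\text{whenever }|s|\le r^{(1-\delta)\beta},\ |y-\varphi(s)|\le r^{1-\delta}.\tag{7}$$

*Under (Lip), a non-admissible state still satisfies (R1), and its constant curve satisfies $(T_p)$ for all $p>1$.*

*Proof.* For $p>\beta$, the finiteness of $\int_{|z|\le1}|z|^p\nu(x,dz)$ gives

$$\begin{aligned}N(x,r)&=O(r^{-p}),\\ b_r(x)&=O(r^{1-p})&&\text{if }p>1,\\ b_r(x)-b_0(x)&=O(r^{1-p})&&\text{if }\beta<1.\end{aligned}\tag{8}$$

*Case (Unif).* For each $p$, the bounds (8) hold uniformly on a neighbourhood of $x$. This gives (R1), and (R2) is assumed. For (R3), take $\varphi$ constant if $\beta\ge1$. If $\beta<1$, take the integral curve of $b_0$. It is $C^{k+1}$, and $|b_0(y)-\varphi'(s)|\le Cr$ on the tube. In both cases $(T_p)$ follows. The tubes in (7) shrink to $x$, so condition 1 gives (7).

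*Case (Lip).* (R2) follows from continuity of $\sigma$. For $y$ near $x$, put $w=1+|x-y|^2/r^2$. The $L^2$ Lipschitz bound and Chebyshev's inequality give

$$N(y,r)\le2N(x,r)+Cw,\qquad \nu(y,|z|>r)\ge\nu(x,|z|>2r)-Cw.\tag{9}$$

This proves (R1) at every state. Next,

$$b_r(y)=a(y)-\int G(y,e)1_{|G(y,e)|>r}\,\pi(de)+O(r).$$

The map $\psi(v)=(1-r/|v|)^+v$ is 1-Lipschitz, vanishes for $|v|\le r$, and satisfies $|\psi(v)-v1_{|v|>r}|\le r1_{|v|>r}$. Put $\bar N=N(x,r)+N(y,r)$. This bounds the $\pi$-measure of the set where $|G(x,e)|>r$ or $|G(y,e)|>r$. By Cauchy–Schwarz,

$$|b_r(y)-b_r(x)|\le C\big(r+|x-y|+r\bar N+|x-y|\bar N^{1/2}\big).$$

If $c(x)=0$, then also $\operatorname{tr}c(y)\le C|x-y|^2$. Together with (9), this yields

$$Q(y,r)+\frac{|b_r(y)-b_r(x)|}{r}\le C\big(N(x,r)+w\big).\tag{10}$$

Consider first the constant curve, for which $w\le2$ on the tube. By (8) and (10), $(T_p)$ holds for all $p>\max(\beta,1)$. This proves the last sentence of the proposition. If $\beta\ge1$ or $b_0(x)=0$, then $(T_p)$ holds for all $p>\beta$. On the tube in (7) we have $w=O(r^{-2\delta})$.

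The remaining case is $2/3<\beta<1$. Take $\varphi(s)=x+sb_0(x)$. On the tube in $(T_p)$ we have $w=O(1+r^{2p-2})=O(r^{-p})$, because $p>2/3$. So $(T_p)$ holds. On the tube in (7) we have $w=O(r^{2(1-\delta)\beta-2})$.

In both cases, if $\beta>0$ and $\delta$ is small, then $w=O(r^{-p_1})$ on the tube in (7) for some $p_1<\beta$. For $p_1<p<\beta$ there are arbitrarily small $r$ with $\nu(x,|z|>2r)\ge2r^{-p}$. Now (9) gives (7) for these $p$, and hence for all smaller $p$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

By stopping on leaving a compact subset of $O$, we may assume that the characteristics are bounded. The pathwise arguments below concern times strictly before the stopping time. For $r=2^{-j}$, write

$$X_t=X_0+\int_0^tb_r(X_s)\,ds+M^r_t+\sum_{s\le t}\Delta X_s1_{|\Delta X_s|>r},\tag{11}$$

where $M^r$ is a martingale with jumps of size at most $r$. Along the path, $Q\le Cr^{-2}$ and $|b_r|\le C/r$.

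**Lemma 9.** *Almost surely, for all large $j$ and all $0\le s<t\le1$, with $r=2^{-j}$:*

*(a) $|M^r_t-M^r_s|\le Cr\big(j^2+\int_s^tQ(X_v,r)\,dv\big)$.*

*(b) If $\int_s^t\nu(X_v,|z|>r)\,dv\ge j^2$, then $X$ has a jump larger than $r$ in $(s,t]$.*

*(c) If $g\in r^2\mathbb Z\cap[0,1)$ and $|X-X_g|\le r/j^3$ on $[g,g+r^2]$, then $\int_g^{g+r^2}\operatorname{tr}c(X_v)\,dv\le Cr^2/j$.*

*Proof.* If $Z$ is a real local martingale with $Z_0=0$ and $|\Delta Z|\le1$, then $e^{Z-\langle Z\rangle}$ is a supermartingale. This gives the Freedman-type bound

$$\mathbb P\big(\exists t:|Z_t|\ge j^2+\langle Z\rangle_t\big)\le2e^{-j^2}.\tag{12}$$

We apply it to $Z=r^{-1}\int_g^{\cdot}\Theta\cdot dM^r$, where $g$ is a point of the grid $r^2\mathbb Z$ and $\Theta$ is predictable with $|\Theta|\le1$. Then $\langle Z\rangle_t\le\int_g^tQ(X_v,r)\,dv$. There are $O(16^j)$ pairs of grid points, so Borel–Cantelli applies to (12) and to (1) with $\lambda=j^2/2$. Moving an endpoint to a neighbouring grid point changes the integrals in (a) and (b) by at most a constant.

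Taking coordinate vectors for $\Theta$ gives (a), and (1) gives (b).

For (c), put $a=r/j^3$ and $\Theta_v=a^{-1}(X_{v-}-X_g)1_{|X_{v-}-X_g|\le a}$. Under the hypothesis of (c), no jump in $(g,g+r^2]$ exceeds $r$. Itô's formula for $|X-X_g|^2$, together with (11) and (12), gives

$$\int_g^{g+r^2}\operatorname{tr}c(X_v)\,dv\le a^2+2a\Big|\int_g^{g+r^2}\Theta\cdot dX\Big|\le a^2+Caj^2r\le Cr^2/j.\qquad∎$$

The next lemma is pathwise, so it holds simultaneously for all times and all curves.

**Lemma 10.** *On the event of Lemma 9, let $\varphi$ satisfy $(T_p)$ with $\varphi(0)=X_t$, and let $0<h<\min(J(t),1/p)$. Then $|X_{t+s}-\varphi(s)|\le|s|^h$ for all small $|s|$.*

*Proof.* Fix $h_1$ with $h<h_1<\min(J(t),1/p)$. For small $u$, choose $r=2^{-j}\in[u^{h_1},2u^{h_1})$ and put $R=j^3r$. No jump in $[t-u,t+u]$ exceeds $r$, and $u\le R^p$.

Let $Y_s=X_{t+s}-\varphi(s)$. Suppose that $|s|\le u$ and that $|Y_v|\le R$ for all $v$ strictly between $0$ and $s$. For these $v$ and $y=X_{t+v}$, condition $(T_p)$ at scale $R$ gives

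$$rQ(y,r)\le \frac{R^2Q(y,R)}r\le \frac{CR^{2-p}}r,$$

$$|b_r(y)-\varphi'(v)|\le|b_R(y)-\varphi'(v)|+\frac{R^2Q(y,R)}r\le \frac{CR^{2-p}}r.$$

By (11) and Lemma 9(a), for small $u$,

$$|Y_s|\le C\big(j^2r+uR^{2-p}/r\big)\le Cr\big(j^2+j^6r^{1/h_1-p}\big)\le R/4 .$$

Since $Y$ is càdlàg with jumps at most $r\le R/4$, the bound $|Y|\le R$ persists slightly beyond $s$. Starting from $Y_0=0$, it therefore holds on all of $[-u,u]$. Finally, $R\le u^h$ for small $u$. ∎

Put $\theta(x)=1/\gamma(x)$ for admissible $x$, and $\theta(x)=1$ for the non-admissible states of an equation of type (Lip). From now on we consider only times at which $\theta(X_t)$ is defined. Note that $\theta\le1/\beta$.

To each such state attach the curve of (R3) where that applies, and the constant curve otherwise. This curve has exponent at least $\theta(x)$ at $0$, and satisfies $(T_p)$ for all $p>1/\theta(x)$.

We always have $h_X\le J$, an observation of Jaffard: the bound $|X_s-P(s)|\le C|s-t|^h$ forces $|\Delta X_s|\le2C|s-t|^h$. With Lemma 10, this gives

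$$\min\big(h_X(t),\theta(X_t)\big)=\min\big(J(t),\theta(X_t)\big).\tag{13}$$

**Lemma 11.** *On the event of Lemma 9, $h_X(t)\le1/\gamma(X_t)$ whenever $x=X_t$ is admissible.*

*Proof.* Suppose that $c(x)\ne0$ and $h_X(t)>1/2$. For large $j$, the grid interval containing $t$ satisfies the hypothesis of Lemma 9(c). Its conclusion contradicts (R2).

Now suppose that $c(x)=0$, $\beta=\beta(x)>0$ and $J(t)>1/\beta$. Choose $p',p$ with
$$\max\big((1-\delta)\beta,\ 1/J(t)\big)<p'<p<\beta,$$
and then $h<1/\beta$ with $p'h\ge1-\delta$. By Lemma 10, for small $r$ and $0\le s\le r^{p'}$, the pair $(s,X_{t+s})$ lies in the tube of (7). So for arbitrarily small $r$,

$$\int_t^{t+r^{p'}}\nu(X_v,|z|>r)\,dv\ge r^{p'-p}.$$

By Lemma 9(b), a jump larger than $r/2$ occurs within distance $r^{p'}$ of $t$. Thus $J(t)\le1/p'$, a contradiction. Hence $h_X(t)\le J(t)\le1/\beta$. ∎

**Lemma 12.** *Almost surely, for all $p,h>0$, the set*
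$$Z(p,h)=\{t:\ \beta(X_t)<p,\ h_X(t)<\min(h,\theta(X_t))\}$$
*has dimension at most $ph$.*

*Proof.* It suffices to treat rational $p$. Call a jump time $T$ *rare* if $r=|\Delta X_T|\le1$ and $N(X_{T-},r)\le r^{-p}$.

A rare jump with size in $(2^{-j-1},2^{-j}]$ can start from $y$ only if $N(y,2^{-j})\le2^{(j+1)p}$. In that case $\nu(y,|z|>2^{-j-1})\le4\cdot2^{(j+1)p}$. So the expected number of these jumps is $O(2^{jp})$, and almost surely $\sum_{T\text{ rare}}|\Delta X_T|^{p'}<\infty$ for all $p'>p$. Consequently the set

$$\{t:\ |t-T|\le|\Delta X_T|^{1/h}\text{ for infinitely many rare }T\}\tag{14}$$

has dimension at most $ph$.

The set $\{h_X=0\}$ has dimension $0$, by (6) and the finiteness of the 3-variation. It remains to show that (14) contains every $t\in Z(p,h)$ with $\eta:=h_X(t)>0$.

By (13), $J(t)=\eta$. Choose $p_0$ with $\beta(X_t)<p_0<\min(p,1/\eta)$. Then choose $\eta'<\eta<\eta''<h$ such that
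$$p_0+2(1-\eta'/\eta'')<p.$$
There are jump times $T\to t$, $T\neq t$, with $r:=|\Delta X_T|>|T-t|^{\eta''}$, and $r\to0$ along them. Put $R=r^{\eta'/\eta''}\ge r$. By Lemma 10,

$$|X_{T-}-\varphi(T-t)|\le|T-t|^{\eta'}\le R,\qquad|T-t|\le R^{1/\eta'}\le R^{p_0}.$$

So $N(X_{T-},R)\le CR^{-p_0}$. This follows from (R1) if $\varphi$ is constant, and from $(T_{p_0})$ otherwise. Hence, for $T$ close to $t$,

$$N(X_{T-},r)\le C(R/r)^2R^{-p_0}\le r^{-p}.$$

These jumps are rare, and $|T-t|\le r^{1/h}$. ∎

**Proof of Theorem 3.** The first statement of (a) follows from (13) and Lemma 11. If $h_X(t)<\theta(X_t)$, then $h_X(t)\beta(X_t)<1$. So $t\in Z(p,h)$ for some rationals $p,h$ with $ph<1$. By Lemma 12,

$$h_X(t)\ge\theta(X_t)\quad\text{for a.e. }t.\tag{15}$$

This completes (a).

We prove (b) and the final assertion together. In both settings, $h\gamma(X_t)<1$ implies $h<\theta(X_t)$, and $h\gamma(X_t)\ge1$ implies that $X_t$ is admissible. Split $I_F$ into three parts.

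* Where $h\gamma(X_t)>1$, there are no points of $E(h)$, by Lemma 11.
* Where $h\gamma(X_t)=1$, a.e. point belongs to $E(h)$, by Lemma 11 and (15). The dimension is at most 1, and equals 1 if this part has positive measure.
* Where $h\gamma(X_t)<1$, Lemma 12 bounds the dimension of $E(h)$ above by the supremum of $h\beta(X_t)$ over this part.

This gives the upper bound. By (15), Theorem 1 with $A=\{X_{t-}\in F\}$ and $H=1$ shows that $\dim(E(h)\cap I_F)$ is at least the essential supremum of $h\beta(X_t)$ over the third part. Together with the second item, this gives the lower bound. Replacing $X_{t-}$ by $X_t$ affects only countably many times.

In (c), the case $\kappa=1$ follows from (a). For $\kappa<1$ and $\varepsilon>0$, the set is covered by the sets $Z(p,h)$ with $p,h$ rational and $ph<\kappa+\varepsilon$. This gives the upper bound. The lower bound follows from (15) and Theorem 1, with $H_t=1/\beta(X_{t-})$ on $A$. ∎

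**Proof of Corollary 4.** If $c$ vanishes nowhere, then $x\mapsto D_x(h)$ is continuous for every $h$, and all three statements follow from Theorem 3(b).

Suppose that $c\equiv0$. The function $g(t)=\beta(X_t)$ is càdlàg, and $s\mapsto D_{X_s}(h)$ is right-continuous wherever $g(s)\ne1/h$. Let $\mathcal V$ be the set of values of $g$ at jump times of $X$ and at local minima of $g$. This set is countable.

(i) Let $1/h\notin\mathcal V$ and $t\in I$. If $g(t)\neq1/h$, right-continuity gives $D_{X_t}(h)\le\operatorname{ess\,sup}_{s\in I}D_{X_s}(h)$. If $g(t)=1/h$, there are times $s\to t$ with $g(s)<1/h$ and $g(s)\to1/h$, so the essential supremum is 1. Thus the two bounds in Theorem 3(b) agree.

(ii) On a small interval around $t$, the function $g$ does not take the value $1/h$, so the two bounds agree there. Let the interval shrink to $t$.

(iii) By (ii), only $h=1/g(t)$ remains, and we must show that $D_X(t,h)=1$. If $g(t)\notin\mathcal V$, this follows from (i). Almost every other $t$ is a density point of one of the countably many sets $\{g=v\}$, $v\in\mathcal V$. At such a point, the lower bound in Theorem 3(b) equals 1 on every neighbourhood. ∎

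## 6. Sharpness

Let $K\subset[0,1]$ be nonempty and compact, and let $0<\lambda\le1$. Let $L$ be a symmetric $\alpha$-stable process, $\alpha<2$, independent of a Brownian motion $B$. Consider the Feller process

$$X_t=(t,Y_t,L_t),\qquad Y_t=\int_0^t\big(1\wedge\operatorname{dist}(s,K)\big)^\lambda\,dB_s .$$

Here $\beta\equiv\alpha$. Also $\gamma(X_t)=\alpha$ for $t\in K$, and $\gamma(X_t)=2$ otherwise. For $\lambda=1$, this is an equation of type (Lip).

**A. The gap in Theorem 3(b) cannot be closed.** Take $\lambda=1$, $\alpha>2/3$, and $K\subset(0,1)$ Lebesgue null. All states are admissible. At $h=1/\alpha$ the two bounds are $0$ and $1$. We claim that almost surely
$$D_X((0,1),1/\alpha)=\dim K,$$
which can be any number in $[0,1]$.

Off $K$ we have $h_X\le1/2$. On $K$ we have $h_Y\ge3/2>1/\alpha$, because $Y$ is a time-changed Brownian motion with $|\langle Y\rangle_s-\langle Y\rangle_t|\le|s-t|^3$ for $t\in K$. At each fixed $t$, $h_L(t)=1/\alpha$ almost surely. Fubini's theorem, applied to Frostman measures on $K$, proves the claim.

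**B. The threshold $2/3$ cannot be lowered, and the Feller property is not enough.** Obtain $K$ by removing from $[0,1]$ the intervals
$$(i2^{-n},\ i2^{-n}+n^{-2}2^{-n}),\qquad n\ge2,\quad 0\le i<2^n .$$
Then $|K|>0$.

Cut the middle third of each removed interval of generation $n$ into $n^2$ equal pieces. The second differences of $Y$ across these pieces are independent centred Gaussian variables, with standard deviation at least $2^{-n(\lambda+1/2+o(1))}$. Fix $h\in(\lambda+\frac12,2)$. For large $n$, the probability that all $n^2$ of them are at most $2^{-nh}$ in absolute value is at most $2^{-n^2}$.

By Borel–Cantelli, for large $n$ every removed interval of generation $n$ carries a second difference exceeding $2^{-nh}$ in absolute value. Every $t\in[0,1]$ is within $2^{-n}$ of such an interval. Hence almost surely $h_X\le\lambda+\frac12$ everywhere on $(0,1)$.

If $1/\alpha>\lambda+\frac12$, then $E(1/\alpha)\cap(0,1)$ is empty, although $\operatorname{ess\,sup}_{t\in(0,1)}D_{X_t}(1/\alpha)=1$. With $\lambda=1$, this shows that the conclusion of Theorem 3(b) fails for a Lipschitz equation of any index $\alpha<2/3$. With $\lambda<1/2$ and $1<\alpha<(\lambda+\frac12)^{-1}$, it fails at an exponent below 1, for a Feller process with Hölder continuous coefficients.

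## References

[AJ] Y. Aït-Sahalia, J. Jacod, Estimating the degree of activity of jumps in high frequency data, *Ann. Statist.* 37 (2009).

[B] P. Balança, Fine regularity of Lévy processes and linear (multi)fractional stable motion, *Electron. J. Probab.* 19 (2014).

[BDJS] J. Barral, A. Durand, S. Jaffard, S. Seuret, Local multifractal analysis, arXiv:1209.3905.

[BFJS] J. Barral, N. Fournier, S. Jaffard, S. Seuret, A pure jump Markov process with a random singularity spectrum, *Ann. Probab.* 38 (2010).

[BS] J. Barral, S. Seuret, A localized Jarník–Besicovitch theorem, *Adv. Math.* 226 (2011).

[BV] V. Beresnevich, S. Velani, A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures, *Ann. of Math.* 164 (2006).

[D] A. Durand, Singularity sets of Lévy processes, *Probab. Theory Related Fields* 143 (2009).

[J] S. Jaffard, The multifractal nature of Lévy processes, *Probab. Theory Related Fields* 114 (1999).

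[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[L] D. Lépingle, La variation d'ordre $p$ des semi-martingales, *Z. Wahrsch. Verw. Gebiete* 36 (1976).

[LY] J. Lőrinczi, X. Yang, Multifractal properties of sample paths of ground state-transformed jump processes, arXiv:1705.00551.

[S] R. L. Schilling, Growth and Hölder conditions for the sample paths of Feller processes, *Probab. Theory Related Fields* 112 (1998).

[X] L. Xu, The multifractal nature of Boltzmann processes, *Stochastic Process. Appl.* 126 (2016).

[Y] X. Yang, Multifractality of jump diffusion processes, *Ann. Inst. Henri Poincaré Probab. Stat.* 54 (2018).
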